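\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the Continuous Fermat-Weber Problem:\\ A Proof by Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fekete, Mitchell, and Beurer proved that the average geodesic $L_1$ distance
to the points of a simple polygon has a unique minimizer, that this point is
the intersection of two {\em median chords}, and that it can be found in
linear time. We give a short proof of this theorem that uses no derivatives,
no shortest path maps, and no case analysis of the chords. We also derive
their $O(n^2)$ bound for straight-line distances in a few lines. For geodesic
distances in polygons with holes, we show that the subdivision lemma behind
their $O(n^4)$ bound is false, and we give an elementary $O(n^6)$ algorithm.
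\end{abstract}

\section{Introduction}

\begin{quotation}
``{\em All roads lead to Rome.}''
\end{quotation}

\paragraph{The Continuous Fermat-Weber Problem.}
Suppose that customers are spread uniformly over a polygon $P$, and that we
want to place one facility in $P$ so that their average $L_1$ travel distance
is as small as possible. Exact algorithms for this problem were introduced by
Fekete, Mitchell, and Beurer~\cite{fmb}. Our main subject is the theorem that
heads their list of results: if $P$ is simple and travel is confined to $P$,
then the optimum is unique, is the common point of a vertical and a
horizontal chord that balance the area, and can be computed in optimal linear
time \cite[Theorems 7 and 8]{fmb}.

The proof in \cite{fmb} computes the gradient of the objective function,
using shortest path maps and a perturbation of degenerate bisectors. This
singles out the two chords. One must then show that they meet inside $P$,
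which takes three cases, because the gradient jumps at certain vertices.

We reverse this order. An optimum exists by compactness, and a direct
comparison of distances shows that it lies on both chords. This one
observation proves that the chords meet, that their common point is globally
optimal, and that there is no other optimum.

\paragraph{Gates and Majorities.}
The comparison is the majority argument of Goldman and Witzgall~\cite{gw}: a
region that holds half of the demand, and that each outside point enters
through a single ``gate'', contains an optimal location. This principle is
central to the theory of median graphs; see \cite{bccv}. The closest
geometric precedent is due to Chepoi and Dragan~\cite{cd}, who use the theory
of median spaces to treat finitely many demand points in a simple {\em
rectilinear} polygon. In general simple polygons, Bae and Wang~\cite{bw}
obtain gates (their ``$L_1$-projections'') for the segments of a recursive
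decomposition into mountains. We need neither median spaces nor such a
decomposition. The gate property follows from one rerouting step, of the kind
used by Bae et al.~\cite[Lemma~1]{bkm}.

\paragraph{Summary of Results.}
Let $n$ be the number of vertices of $P$.

\begin{description}
\item[(1)] We prove the theorem for simple polygons at full strength
(Theorem~\ref{th:simple}). The proof consists of Lemmas
\ref{le:gate}--\ref{le:chord}. The simplification lies in the first two; the
third is the search procedure of \cite{fmb}. We also show that this search
can be done without linear-time triangulation.

\item[(2)] We give a short derivation of the $O(n^2)$ algorithm of \cite{fmb}
for straight-line distances (Theorem~\ref{th:straight}).

\item[(3)] For geodesic distances in polygons with holes, we prove a time
bound of $O(n^6)$ (Theorem~\ref{th:holes}). This falls short of the $O(n^4)$
stated in \cite{fmb}. However, that bound rests on the claim that the
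objective function has $O(n^4)$ cubic pieces, and we show that it can have
$\Omega(n^5)$ (Theorem~\ref{th:lower}).
\end{description}

Part (1) does not depend on the other two. The NP-hardness result of
\cite{fmb} for many facilities is a separate matter, which we do not treat.

\section{Preliminaries}

\paragraph{Basic Definitions.}
Throughout, $P$ is a closed, connected region of area $\mu$, bounded by
disjoint simple polygonal curves. It is {\em simple} if there is only one
such curve; in that case its complement is connected. We write $\mu(Q)$ for
the area of a set $Q$, $|pq|$ for the $L_1$ distance between $p$ and $q$, and
$d(p,q)$ for the $L_1$ length of a shortest path between them in $P$.
Shortest paths exist and may be chosen to be polygonal, with bends only at
vertices of $P$. The objective function
\[ f(Z)=\frac1\mu\int_P d(Z,p)\,dp \]
is continuous on the compact set $P$, so it has a minimizer, called an {\em
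optimal center}. Running times refer to exact real arithmetic with square
roots.

\paragraph{Chords.}
A {\em chord} is a connected component of the intersection of $P$ with a
vertical or horizontal line. It may pass through vertices, run along edges,
or be a single point. A chord $c$ is a {\em median chord} if every component
of $P\setminus c$ has area at most $\mu/2$.

\section{A Global Optimality Condition}

In this section and the next, $P$ is simple. We first show that a nearest
point of a chord serves as a gate to the entire chord.

\begin{lemma}
\label{le:gate}
Let $c$ be a chord, let $Z\in P$, and let $g$ minimize $d(Z,\cdot)$ on $c$.
Then $d(Z,q)=d(Z,g)+|gq|$ for all $q\in c$.
\end{lemma}

\begin{proof}
Only ``$\ge$'' needs proof, and we may assume $q\ne g$. Take a point $r$
strictly between $g$ and $q$, and let $h$ be the chord through $r$
perpendicular to $c$. Choose shortest paths from $Z$ to $g$ and from $Z$ to
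$q$. Together with $\overline{gq}$, they form a closed curve in $P$.

One of the two paths must meet $h$. Otherwise the curve would cross $h$
exactly once, and so would have different winding numbers about two points
just beyond the ends of $h$. This is impossible, since both points lie in the
connected complement of $P$.

Let that path meet $h$ at $s$ and end at $t\in\{g,q\}$. The segments
$\overline{sr}$ and $\overline{rt}$ lie in $P$ and are parallel to different
axes, so
\[
d(Z,t)\;\ge\; d(Z,s)+|st| \;=\; d(Z,s)+|sr|+|rt|
\;\ge\; d(Z,r)+|rt| \;\ge\; d(Z,g)+|rt| .
\]
As $|rt|>0$, this rules out $t=g$. Hence $d(Z,q)\ge d(Z,g)+|rq|$, and we let
$r$ tend to $g$.
\end{proof}

Moving a center to its gate on a median chord therefore benefits at least
half of the customers by the full length of the move.

\begin{lemma}
\label{le:majority}
Every optimal center lies on every median chord.
\end{lemma}

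\begin{proof}
Let $c$ be a median chord, and let $Z$ lie in a component $Q$ of
$P\setminus c$. Take $g$ as in Lemma~\ref{le:gate}, and put
$\delta=d(Z,g)>0$. If $p\notin Q$, a shortest path from $Z$ to $p$ meets $c$
at some point $q$, so
\[ d(Z,p)=\delta+|gq|+d(q,p)\;\ge\; d(g,p)+\delta . \]
If $p\in Q$, the triangle inequality gives $d(Z,p)\ge d(g,p)-\delta$. This
last inequality is strict at the midpoint of a shortest path from $Z$ to $g$,
which lies in $Q$. By continuity, it is strict on a part of $Q$ of positive
area. Integrating, we get
\[ \mu\,\bigl(f(Z)-f(g)\bigr)\;>\;
\delta\,\bigl(\mu-\mu(Q)\bigr)-\delta\,\mu(Q)\;\ge\;0, \]
so $Z$ is not optimal.
\end{proof}

\section{Geodesic $L_1$ Distances in Simple Polygons}

It remains to find the chords. As in \cite{fmb}, we use the median of a
weighted tree~\cite{gold}.

\begin{lemma}
\label{le:chord}
A vertical and a horizontal median chord exist and can be found in time
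$O(n)$.
\end{lemma}

\begin{proof}
By symmetry, we treat the vertical case. The vertical chords through the
vertices cut $P$ into $O(n)$ trapezoids (possibly triangles), and this
decomposition can be computed in linear time~\cite{chaz}. Join each trapezoid
to the two chords that bound it. The resulting graph is a tree, because a
vertical cut through any trapezoid disconnects $P$. Weight each node by its
area, choose a root, and find a deepest node whose subtree weighs more than
$\mu/2$. Deleting this node leaves components of weight at most $\mu/2$.

If the node is a chord, it is a median chord. If it is a trapezoid $\tau$,
let $a$ be the weight of the component attached on its left. Then
$a\le\mu/2\le a+\mu(\tau)$. Solving a quadratic equation gives the vertical
segment that has area $\mu/2-a$ of $\tau$ on its left. The chord containing
this segment is a median chord.
\end{proof}

\begin{theorem}[Fekete, Mitchell, and Beurer]
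\label{th:simple}
In a simple polygon $P$, the vertical and the horizontal median chord meet in
a point of $P$. This point is the unique minimizer of the average geodesic
$L_1$ distance, and it can be computed in time $O(n)$.
\end{theorem}

\begin{proof}
An optimal center exists, and by Lemma~\ref{le:majority} every optimal center
lies on both chords of Lemma~\ref{le:chord}. Being perpendicular, these
chords share at most one point. (They are themselves unique, since distinct
parallel chords are disjoint.)
\end{proof}

\paragraph{Avoiding Triangulation.}
The proof is now complete. Its only deep ingredient is Chazelle's
algorithm~\cite{chaz}, which \cite{fmb} also uses, and which Dallant and
Iacono~\cite{di} have recently simplified. It can be replaced by linear-time
selection~\cite{bfprt} and {\em Jordan sorting} \cite{hmrt,fntv}: the
crossings of a simple closed curve with a line, given in their order along
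the curve, can be sorted along the line in linear time. Jordan sorting lets
us cut a simple polygon along one line in linear time. (If the line contains
vertices, sort the crossings just to its left and just to its right, and
merge the two lists.)

We maintain a component $R$ of the intersection of $P$ with an open vertical
slab, such that every component of $P\setminus R$ has area at most $\mu/2$.
Each of these areas is stored at the wall of $R$ where the component is
attached. Initially $R=P$. If $R$ contains $m$ vertices of $P$, then it has
$O(m+1)$ sides: an edge of $P$ that bounds $R$ either ends in $R$ or spans
the slab, and at most two such edges span the slab.

If $m=0$, then $R$ is a trapezoid, and we finish as in Lemma~\ref{le:chord}.
Otherwise, we cut $R$ along the vertical line through a vertex of median
$x$-coordinate among the $m$. The resulting chords and pieces form a tree.
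Weight each piece by its own area plus the areas stored at its walls, and
select a node as in Lemma~\ref{le:chord}. If it is a chord, we are done. If
it is a piece, it satisfies the invariant and contains at most $m/2$
vertices, and it becomes the new $R$. The total time is
$O(n+n/2+n/4+\cdots)=O(n)$.

\section{Straight-Line $L_1$ Distance}

In this section only, $f$ is defined with $|Zp|$ in place of $d(Z,p)$. The
polygon may have holes. The algorithm is that of \cite[Theorem~5]{fmb}; its
derivation becomes shorter if we separate the coordinates first.

\begin{theorem}[Fekete, Mitchell, and Beurer]
\label{th:straight}
A point of $P$ with minimum average straight-line $L_1$ distance can be found
in time $O(n^2)$.
\end{theorem}

\begin{proof}
Let $\ell(u)$ be the total length of the intersection of $P$ with the line
$x=u$. On the whole plane we have $f(x,y)=f_1(x)+f_2(y)$, where
\[ f_1(x)=\frac1\mu\int|x-u|\,\ell(u)\,du \]
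and $f_2$ is analogous. The function $f_1$ is convex and continuously
differentiable, with $f_1'=-1$ to the left of $P$. Between consecutive
$x$-coordinates of vertices, $f_1''=2\ell/\mu$, and $\ell$ is a signed sum of
at most $n$ affine functions, one for each edge spanning the interval.
Integrating from left to right, we obtain the $O(n)$ cubic pieces of $f_1$,
up to a common additive constant, in time $O(n^2)$. The same holds for $f_2$.

Compute a minimizer $Z_0$ of $f$ in the plane from $f_1'=f_2'=0$. If
$Z_0\in P$, we are done. Otherwise, the segment from any $Z\in P$ to $Z_0$
contains a boundary point of $P$, which by convexity is no worse than $Z$.
Along each of the $n$ edges, $f$ has $O(n)$ cubic pieces, found by merging
the sorted breakpoints of $f_1$ and $f_2$. Each piece is minimized in
constant time.
\end{proof}

\section{Geodesic $L_1$ Distances in Polygons with Holes}

With holes, Lemma~\ref{le:gate} fails. The algorithm of
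\cite[Theorem~10]{fmb} inspects every face of a subdivision on whose faces
$f$ is cubic, and \cite[Lemma~9]{fmb} asserts that complexity $O(n^4)$
suffices. The argument there tracks the positions of $Z$ at which a bisector
passes through a vertex. But $f$ also has a crease when a whole rectangle of
customers, containing no vertex, changes its route at once. Such creases can
produce more faces than the lemma allows.

\begin{theorem}
\label{th:lower}
There are polygons with holes for which every subdivision such that $f$ is a
polynomial on each face has $\Omega(n^5)$ faces.
\end{theorem}

\begin{proof}
Let $k\ge2$ be a power of two. Take a {\em hall} $[0,k+1]^2$ with doors at
positions $1,\dots,k$ on each wall. Far to its southwest and to its
northeast, place two {\em rooms}. Each room is the square $[0,2]^2$ in its
own coordinates $(u,v)$, with the origin at the corner facing the hall. Its
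doors are at $(u_a,0)$ and $(0,v_b)$, where
\[ u_a=\frac ak,\qquad v_b=\frac b{2k^2},\qquad 1\le a,b\le k . \]
The $k^2$ numbers $(u_a-v_b)/2$ are distinct and lie in the interior of some
closed interval $J\subset(0,\frac12)$.

The doors on any one wall are equally spaced. Connect them by a balanced
binary tree of axis-parallel corridors, drawn like a tournament bracket just
outside the wall, so that they are all equally far from its root. Then join
the roots in pairs by four disjoint corridors with $O(1)$ bends. The left and
bottom walls of the hall are joined to the top wall ($u=0$) and the right
wall ($v=0$) of the southwest room, respectively. The top and right walls of
the hall are joined to the left wall ($u=0$) and the bottom wall ($v=0$) of
the northeast room. Add detours so that all corridor routes from a hall door
to a room door have the same length $\lambda$. Giving the corridors a small
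width $\varepsilon$ yields a polygon with $n=O(k)$ vertices.

Fix $i\in\{1,\dots,k\}$, and let $Z=(i-\xi,\,i+\eta)$ range over the square
$S_i$ given by $\xi,\eta\in J$. On each wall of the hall, door $i$ is the
unique nearest one. The left door is at distance $L=i-\xi+\eta$, and the
bottom door is at distance $L+2\xi$. Let $p=(u,v)$ range over a small closed
square in the southwest room, near $(u_a,v_b)$, with $u>u_a$ and $v>v_b$.
Since the hall and the rooms are convex, a shortest path need not re-enter
any of them. In the limit $\varepsilon=0$ we therefore have
\[ d(Z,p)=L+\lambda+u+v+\min\{-v_b,\;2\xi-u_a\}. \]
For small $\varepsilon>0$, the same doors are used, and the coordinate
differences from $Z$ and $p$ to the points of their doors have fixed signs.
So each of the two terms changes only by a constant, independent of $Z$ and
$p$, that tends to $0$ with $\varepsilon$. Hence the integral over the small
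square has a crease along a vertical segment across $S_i$, near
$\xi=(u_a-v_b)/2$. This gives $k^2$ distinct vertical creases. The right door
is farther from $Z$ than the top door by $2\eta$, so the northeast room gives
$k^2$ horizontal creases in the same way.

These creases cannot cancel. On $S_i$, the hall contributes a polynomial to
$f$. For every $p$ outside the hall, $d(Z,p)$ is concave on $S_i$, being the
minimum of the affine functions $|Zq|+d(q,p)$ over the points $q$ of the hall
doors. Thus $f$ is nondifferentiable along every crease. In the $k$ squares
$S_i$, the creases enclose $k(k^2-1)^2$ rectangles, each of which must
contain a face of its own.
\end{proof}

The problem is nevertheless solvable in polynomial time. We follow the idea
of Bae et al.~\cite{bkm}, who compute the $L_1$ diameter and center by
describing $d$ on pairs of cells.

The vertical lines through the vertices divide the plane into open {\em
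columns}, and the horizontal lines divide it into open {\em rows}. Each row
or column meets $P$ in a disjoint union of trapezoids. All the lines together
cut the interior of $P$ into $O(n^2)$ open convex {\em cells}, each with
$O(1)$ sides. Call $p$ and $q$ {\em linked} if $d(p,q)=|pq|$, that is, if
they are joined by a path in $P$ that is monotone in both coordinates. The
following is a variant of \cite[Lemma~1]{bkm}.

\begin{lemma}
\label{le:cells}
All points of a cell are linked to the same vertices of $P$. For cells
$\sigma$ and $\tau$, either all pairs $(Z,p)\in\sigma\times\tau$ are linked,
or none are. In the latter case, $d$ is a minimum of at most $16$ affine
functions on $\sigma\times\tau$.
\end{lemma}

\begin{proof}
Suppose that $Z\in\sigma$ is linked to a point $u$ that lies in neither the
row nor the column of $\sigma$. Let $t$ be the first point at which a
monotone path from $Z$ to $u$ has left both. Before $t$, the path stays in
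one of these two strips, so $t$ and $\sigma$ lie in a common closed
trapezoid. For any $Z'\in\sigma$, the segment $\overline{Z't}$ followed by
the rest of the path is again a monotone path in $P$. So $Z'$ is linked to
$u$.

This proves the first statement. Applied twice, it proves the second for
cells that share neither a row nor a column. If the cells share a strip, a
monotone path between them stays in it; then they lie in one trapezoid, and
all pairs are linked.

If no pair is linked, shortest paths must bend, and
\[ d(Z,p)=\min_{u,v}\bigl(|Zu|+d(u,v)+|vp|\bigr), \]
where $u$ and $v$ range over the vertices linked to $\sigma$ and to $\tau$,
respectively. Each term is affine on $\sigma\times\tau$, with all four
coefficients equal to $\pm1$. For each of the $16$ sign patterns, only the
smallest constant term matters.
\end{proof}

For the next theorem we assume that algebraic problems of constant size, such
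as minimizing a cubic over a triangle, take constant time.

\begin{theorem}
\label{th:holes}
In a polygon with holes, an optimal center for geodesic $L_1$ distances can
be found in time $O(n^6)$.
\end{theorem}

\begin{proof}
Choose one sample point in each cell. Compute all distances among the sample
points and vertices by the Floyd--Warshall algorithm on their visibility
graph, in time $O(n^6)$. Lemma~\ref{le:cells} and its proof then yield, in
time $O(n^2)$ per pair of cells, a partition of $\sigma\times\tau$ into
$O(1)$ convex polytopes on which $d$ is affine.

For fixed $Z$, the slice of such a polytope is a polygon given by $O(1)$
inequalities $\langle\alpha_j,p\rangle\le\beta_j(Z)$, with $\alpha_j$
constant and $\beta_j$ affine. Its potential vertices are affine functions of
$Z$, and the signs of $O(1)$ affine functions of $Z$ determine which of them
occur. When these signs are fixed, we can triangulate the slice in a fixed
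way. The integral of $d(Z,\cdot)$ over a triangle is its area, which is
quadratic in $Z$, times the value at its centroid, which is affine in $Z$.
Hence $O(1)$ lines cut $\sigma$ into pieces on which
$\int_\tau d(Z,p)\,dp$ is a polynomial of degree at most three.

Fix $\sigma$ and collect these lines for all $\tau$. An arrangement of $N$
lines can be built in time $O(N^2)$~\cite{eos}, which here is $O(n^4)$.
Traverse its faces within $\sigma$, maintaining the cubic that represents
$f$. Crossing a line changes one summand; coincident lines are crossed one at
a time. Triangulate each face and minimize its cubic over each closed
triangle, which is valid because $f$ is continuous. This takes time $O(n^4)$
for each of the $O(n^2)$ cells $\sigma$.
\end{proof}

\section{Conclusion}

In a simple polygon, the continuous $L_1$ Fermat-Weber problem is governed by
two facts: every chord has gates, and moving to the gate of a median chord
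improves any center that is not on the chord. Feasibility, optimality, and
uniqueness follow together.

\paragraph{Extensions and Open Problems.}
\quad

(1) Lemma~\ref{le:majority} and its proof hold unchanged for any positive
integrable demand density, with area replaced by demand.

(2) Theorem~\ref{th:lower} bounds the number of pieces of $f$. It does not
rule out an $O(n^4)$ algorithm for polygons with holes, but such an algorithm
cannot visit all the pieces. Does one exist?

\begin{thebibliography}{99}

\bibitem{bkm}
S.~W. Bae, M.~Korman, J.~S.~B. Mitchell, Y.~Okamoto, V.~Polishchuk, and
H.~Wang. Computing the $L_1$ geodesic diameter and center of a polygonal
domain. In {\em Proc.\ STACS}, 2016. arXiv:1512.07160.

\bibitem{bw}
S.~W. Bae and H.~Wang. $L_1$ shortest path queries in simple polygons.
arXiv:1809.07481, 2018.

\bibitem{bccv}
L.~B\'en\'eteau, J.~Chalopin, V.~Chepoi, and Y.~Vax\`es. Medians in median
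graphs and their cube complexes in linear time. arXiv:1907.10398, 2019.

\bibitem{bfprt}
M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan. Time bounds
for selection. {\em J. Comput.\ System Sci.}, 7:448--461, 1973.

\bibitem{chaz}
B.~Chazelle. Triangulating a simple polygon in linear time. {\em Discrete
Comput.\ Geom.}, 6:485--524, 1991.

\bibitem{cd}
V.~Chepoi and F.~Dragan. Computing a median point of a simple rectilinear
polygon. {\em Inform.\ Process.\ Lett.}, 49:281--285, 1994.

\bibitem{di}
J.~Dallant and J.~Iacono. Simple linear-time polygon triangulation.
arXiv:2612.04591, 2026.

\bibitem{eos}
H.~Edelsbrunner, J.~O'Rourke, and R.~Seidel. Constructing arrangements of
lines and hyperplanes with applications. {\em SIAM J. Comput.}, 15:341--363,
1986.

\bibitem{fmb}
S.~P. Fekete, J.~S.~B. Mitchell, and K.~Beurer. On the continuous
Fermat-Weber problem. {\em Oper.\ Res.}, 53:61--76, 2005. Statements are
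numbered as in arXiv:cs/0310027.

\bibitem{fntv}
K.~Y. Fung, T.~M. Nicholl, R.~E. Tarjan, and C.~J. Van Wyk. Simplified
linear-time Jordan sorting and polygon clipping. {\em Inform.\ Process.\
Lett.}, 35:85--92, 1990.

\bibitem{gold}
A.~J. Goldman. Optimal center location in simple networks. {\em
Transportation Sci.}, 5:212--221, 1971.

\bibitem{gw}
A.~J. Goldman and C.~J. Witzgall. A localization theorem for optimal facility
placement. {\em Transportation Sci.}, 4:406--409, 1970.

\bibitem{hmrt}
K.~Hoffmann, K.~Mehlhorn, P.~Rosenstiehl, and R.~E. Tarjan. Sorting Jordan
sequences in linear time using level-linked search trees. {\em Inform.\ and
Control}, 68:170--184, 1986.

\end{thebibliography}

\end{document}
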